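\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\La{\Lambda}
\def\la{\lambda}

\title{Fuglede's conjecture holds on $\Z_p^2\times\Z_n$\\ for every square-free $n$ prime to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuglede's conjecture is known for $\Z_p^2\times\Z_q$, and it was recently
established for cyclic groups of square-free order. We prove a common
generalization: it holds on $\Z_p^2\times\Z_n$ for every square-free $n$ prime
to $p$, with no condition on the number or the size of the prime factors of $n$.
The main step combines a congruence modulo $p$ with Parseval's identity. It
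applies to $\Z_p^2\times L$ for every finite abelian group $L$ of order prime
to $p$.
\end{abstract}

\section{Introduction}

A bounded set $\Omega\subset\R^d$ of positive measure is a {\it tile} if a
family of its translates partitions $\R^d$ up to a null set. It is
{\it spectral} if $L^2(\Omega)$ has an orthogonal basis of exponentials.
Fuglede \cite{F} conjectured that these properties are equivalent.

Tao \cite{T} found a spectral set in $\R^5$ that does not tile. Both
implications were later disproved in $\R^3$ \cite{KM,FMM}, and recently in
$\R^2$ by Zhang \cite{Z2}. These examples are lifted from finite abelian groups,
so one would like to know on which of these groups the conjecture survives.

Let $G$ be a finite abelian group, whose characters we index as $\chi_g$
($g\in G$). Two nonempty sets $S,\La\subset G$ form a {\it spectral pair} if the
characters $\chi_\la$ ($\la\in\La$) restrict to an orthogonal basis of the
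functions on $S$. We then call $S$ {\it spectral} and $\La$ a {\it spectrum} of
$S$. We write $S\oplus C=G$ if each element of $G$ is a sum $s+c$ with $s\in S$
and $c\in C$ in exactly one way. In this case $S$ is a {\it tile} and $C$ is a
{\it tiling complement} of $S$. Fuglede's conjecture holds on $G$ if the spectral
subsets of $G$ are exactly its tiles.

Among cyclic groups, Somlai \cite{So} treated square-free orders with rapidly
growing prime factors, and Tan and Zhang \cite{TZ} treated all square-free orders.

For non-cyclic groups, the starting point is the theorem of Iosevich, Mayeli and
Pakianathan \cite{IMP} that the conjecture holds on $\Z_p^2$. It fails on
$\Z_p^4$ for odd $p$ \cite{Aten,FS}. On $\Z_p^3$ it is known for $p\le7$
\cite{Aten,FMV} and open in general. In rank two it has been proved for
$\Z_p\times\Z_{p^2}$ by Shi \cite{Shi}, for $\Z_p\times\Z_{p^k}$ by Zhang
\cite{Z1}, for $\Z_p^2\times\Z_q$ by Kiss and Somlai \cite{KS}, and for
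$\Z_p^2\times\Z_q^2$ by Fallon, Kiss and Somlai \cite{FKS}. The orders of all
these groups have at most two prime divisors. We allow arbitrarily many.

\begin{Thm}\label{thm1}
Let $p$ be a prime and let $n$ be a square-free positive integer prime to $p$.
For a nonempty subset $S$ of $\Z_p^2\times\Z_n$ the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is spectral.
\item[(ii)] $S$ is a tile.
\item[(iii)] $S$ has a tiling complement that is a subgroup.
\end{enumerate}
In particular, Fuglede's conjecture holds on $\Z_p^2\times\Z_n$.
\end{Thm}

The case of prime $n$ is the theorem of \cite{KS}. Restricting to the subgroup
$\Z_n$ gives the square-free theorem of \cite{TZ}. We use neither result. We do
not settle the case of $\Z_p^3$, which motivated \cite{KS}.

The proof that (i) implies (ii) has two steps. First we discard the odd primes
that divide $n$ but not $|S|$. Projecting away such a prime is an idea used in
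\cite{So}, and we claim no priority for this reduction (Lemma~\ref{lemremove}).
Together with a count, it settles the case of odd $n$. The reduction does not
apply to the prime $2$, and for even $n$ it may leave a set that has only half
the size needed for the count. The second step is the following theorem, in which
the group $L$ need not be cyclic.

\begin{Thm}\label{thm2}
Let $L$ be a nontrivial finite abelian group of order prime to $p$, and let $q$
be the least prime divisor of $|L|$. If $S\subset\Z_p^2\times L$ is spectral and
\[
|S|\ge \gcd(|S|,p^2)\,\frac{|L|}{q},
\]
then $S$ is a tile.
\end{Thm}

This also gives a partial result for groups with two non-cyclic Sylow subgroups.

\begin{cor}\label{cor1}
Let $p\ne q$ be primes and let $Q$ be $\Z_q^2$ or $\Z_{q^2}$. Let $n$ be
square-free and prime to $p$, and assume that every prime divisor of $n$ exceeds
$q$. Then every spectral subset of $\Z_p^2\times Q\times\Z_n$ of size divisible
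by $q$ is a tile.
\end{cor}

\section{Irreducible Representations of
\texorpdfstring{$\Z_p^2\times L$}{Zp2 x L}}

For $G=\Z_{n_1}\times\dots\times\Z_{n_k}$ we put
\[
\chi_g(h)=\exp\Big(2\pi i\sum_j \frac{g_jh_j}{n_j}\Big),
\qquad
\chi_g(M)=\sum_{h\in M}\chi_g(h)\quad(M\subset G).
\]
Note that $\chi_g(h)=\chi_h(g)$. The sets $S$ and $\La$ form a spectral pair if
and only if $U=(\chi_s(\la))_{s\in S,\la\in\La}$ is a square matrix with
$U^*U=|S|I$. Then $UU^*=|S|I$ as well, so $(\La,S)$ is also a spectral pair, and
\begin{equation}\label{eqorth}
\chi_{s-s'}(\La)=0\qquad\text{for all distinct } s,s'\in S.
\end{equation}

\begin{lem}\label{lemgalois}
If $g$ and $g'$ generate the same subgroup of $G$, then $\chi_g(M)=0$ if and only
if $\chi_{g'}(M)=0$.
\end{lem}

\begin{proof}
Write $g'=kg$ with $k$ prime to the order $d$ of $g$. The automorphism
$e^{2\pi i/d}\mapsto e^{2\pi ik/d}$ of the $d$-th cyclotomic field sends
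$\chi_g(M)$ to $\chi_{g'}(M)$.
\end{proof}

For the rest of this section let $G=\Z_p^2\times L$ with $p\nmid|L|$, and let
$\zeta=e^{2\pi i/p}$. The characters of $G$ are
\[
\chi_{(u,x)}(v,w)=\zeta^{\langle u,v\rangle}\chi_x(w)
\qquad(u,v\in\Z_p^2,\ x,w\in L).
\]
Suppose that $p\nmid c$ and that $k$ is prime to $|L|$. By the Chinese remainder
theorem, $(u,x)$ and $(cu,kx)$ generate the same subgroup. Thus
Lemma~\ref{lemgalois} allows us to dilate the two coordinates independently.

\begin{lem}\label{lemT}
Let $M\subset G$ be nonempty and let $p^a=\gcd(|M|,p^2)$. There is a subgroup
$T\le\Z_p^2$ of order $p^{2-a}$ such that $\chi_{(t,0)}(M)\ne0$ for every
$t\in T$.
\end{lem}

\begin{proof}
If $a=2$, take $T=\{0\}$. If $a=0$, take $T=\Z_p^2$. This works because the
number of terms in a vanishing sum of $p$-th roots of unity is divisible by $p$.

Let $a=1$. If $\chi_{(u,0)}(M)$ vanished for every $u\ne0$, then by Fourier
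inversion the projection $M\to\Z_p^2$ would have $p^2$ fibers of equal size.
This is impossible since $p^2\nmid|M|$. Choose $u\ne0$ with
$\chi_{(u,0)}(M)\ne0$. By Lemma~\ref{lemgalois} we may take $T=\langle u\rangle$.
\end{proof}

For a function $f$ on $L$ we write $\widehat f(x)=\sum_{w\in L}f(w)\chi_x(w)$.

\begin{lem}\label{lemmodp}
Let $M\subset G$ and let $b(w)=|M\cap(\Z_p^2\times\{w\})|$. Assume that for every
nonzero $x\in L$ there is a $t\in\Z_p^2$ with $\chi_{(t,x)}(M)=0$. Then
\[
|L|\,b(w)\equiv|M|\pmod p\qquad\text{for every } w\in L.
\]
\end{lem}

\begin{proof}
Let $\mathfrak p$ be a prime ideal of $\Z[e^{2\pi i/(p|L|)}]$ that contains $p$.
Since $(\zeta-1)^p\equiv\zeta^p-1=0$ modulo $\mathfrak p$, we have
$\zeta\equiv1$. Hence
\[
\chi_{(t,x)}(M)\equiv\chi_{(0,x)}(M)=\widehat b(x)\pmod{\mathfrak p}
\]
for all $t$ and $x$. By assumption, $\widehat b(x)\in\mathfrak p$ for every
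$x\ne0$. Fourier inversion gives
\[
|L|\,b(w)=\sum_{x\in L}\widehat b(x)\overline{\chi_x(w)}
\equiv\widehat b(0)=|M|\pmod{\mathfrak p}.
\]
The lemma follows because $\mathfrak p\cap\Z=p\Z$.
\end{proof}

\section{Tile-Spectral}

In this section we prove the implications
(ii)$\Rightarrow$(iii)$\Rightarrow$(i) of Theorem~\ref{thm1}. We need the
classical dilation lemma, see \cite{Tij} and \cite[Lemma 3.1]{CM}, whose short
proof we recall.

\begin{lem}\label{lemdilate}
Let $A\oplus B=G$ be a tiling of a finite abelian group, and let $k\ge1$ be prime
to $|A|$. Then multiplication by $k$ is injective on $A$, and $kA\oplus B=G$.
\end{lem}

\begin{proof}
It is enough to treat a prime $k$. Identify sets with elements of the group ring
$\Z[G]$, and let $A^{(k)}$ be the multiset $\{ka\mid a\in A\}$. Then
\[
A^{(k)}B\equiv A^kB=|A|^{k-1}G\equiv G\pmod k.
\]
So each coefficient of $A^{(k)}B$ is at least $1$. These coefficients add up to
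$|G|$, hence they all equal $1$.
\end{proof}

\noindent
{\bf Proof of the tile-spectral direction of Theorem \ref{thm1}.}

Let $A\oplus B=G=\Z_p^2\times\Z_n$, and put $d=\gcd(|A|,n)$ and $m=\gcd(|B|,n)$.
Since $n$ is square-free, we have $n=dm$, the number $m$ is prime to $|A|$, and
$d$ is prime to $|B|$. Write $G=\Z_p^2\times\Z_d\times\Z_m$. Two applications of
Lemma~\ref{lemdilate} give $mA\oplus dB=G$, where
\[
mA\subset\Z_p^2\times\Z_d\times\{0\},\qquad
dB\subset\Z_p^2\times\{0\}\times\Z_m.
\]
Let $A_x=\{v\mid(v,x,0)\in mA\}$ for $x\in\Z_d$, and let
$B_0=\{v\mid(v,0,0)\in dB\}$. The tiling of the coset
$\Z_p^2\times\{x\}\times\{0\}$ shows that $A_x\oplus B_0=\Z_p^2$ for every $x$.

We claim that a single subgroup $T\le\Z_p^2$ is a tiling complement of all the
sets $A_x$. If $|B_0|$ is $1$ or $p^2$, take $T=\{0\}$ or $T=\Z_p^2$,
respectively. If $|B_0|=p$, choose a nonzero $u\in B_0-B_0$. By
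Lemma~\ref{lemdilate} we have $A_x\oplus kB_0=\Z_p^2$ for $1\le k<p$, so
$ku\notin A_x-A_x$. As $|A_x|=p$, the subgroup $T=\langle u\rangle$ has the
required property.

Hence $mA\oplus C=G$ for the subgroup $C=T\times\{0\}\times\Z_m$. If $a,a'\in A$
and $a-a'\in C$, then $ma-ma'\in C$. This gives $ma=ma'$, and so $a=a'$. Since
$|A|\,|C|=|G|$, we obtain $A\oplus C=G$, which is (iii).

Now assume that $A\oplus C=G$ for a subgroup $C$. The quotient map is a bijection
from $A$ onto $G/C$. The characters of $G$ that are trivial on $C$ are the
characters of $G/C$, so they form an orthogonal basis on $A$. This is (i).
\qed

\section{Spectral-Tile}

In this section we prove Theorem~\ref{thm2}, the remaining implication of
Theorem~\ref{thm1}, and Corollary~\ref{cor1}. We begin with the removal of an odd
prime.

\begin{lem}\label{lemremove}
Let $H$ be a finite abelian group and let $(S,\La)$ be a spectral pair in
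$H\times\Z_r$, where $r$ is an odd prime dividing neither $|H|$ nor $|S|$. Then
the projection to $H$ is injective on $S$ and on $\La$, and the two images form a
spectral pair in $H$.
\end{lem}

\begin{proof}
Put $N=|S|$ and $\omega=e^{2\pi i/r}$. Write $s=(\bar s,i(s))$ for $s\in S$ and
$\la=(\bar\la,j(\la))$ for $\la\in\La$. Consider the $N\times N$ matrix
\[
M=\big(\chi_{\bar s}(\bar\la)\big)_{s\in S,\,\la\in\La}.
\]
It is enough to prove $M^*M=NI$. Indeed, the rows and the columns of $M$ are then
pairwise distinct, which gives the injectivity.

For $j\in\Z_r$ let $M_j$ consist of the columns of $M$ with $j(\la)=j$, and let
$P_j=M_jM_j^*/N$. If there is no such column, then $P_j=0$. Let $Z$ be the
diagonal matrix with entries $\omega^{i(s)}$. For $k\in\Z_r\setminus\{0\}$ put
\[
U_k=\big(\chi_{\bar s}(\bar\la)\,\omega^{k\,i(s)j(\la)}\big)_{s,\la}.
\]
The column blocks of $U_k$ are the matrices $Z^{kj}M_j$. The $(s,s')$ entry of
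$U_kU_k^*$ is $\chi_{(\bar s-\bar s',\,k(i(s)-i(s')))}(\La)$. By \eqref{eqorth}
and Lemma~\ref{lemgalois} we have $U_kU_k^*=NI$, and therefore $U_k^*U_k=NI$.

The diagonal blocks of the last identity give $M_j^*M_j=NI$. Thus $P_j$ is the
orthogonal projection onto the column space of $M_j$. The other blocks give
$M_j^*Z^{k(j'-j)}M_{j'}=0$. Letting $k$ vary, we obtain
\begin{equation}\label{eqPZP}
P_jZ^lP_{j'}=0\qquad(j\ne j',\ l\in\Z_r\setminus\{0\}).
\end{equation}
Next, if $i(s)\ne i(s')$, then the $(s,s')$ entry of $U_kU_k^*=NI$ gives
\[
\sum_{j\in\Z_r}P_j(s,s')\,\omega^{kj(i(s)-i(s'))}=0
\qquad\text{for every } k\ne0.
\]
So $P_j(s,s')$ does not depend on $j$ for such $s,s'$. It follows that every
difference $P_j-P_{j'}$ commutes with $Z$.

Let $j,j',j''$ be distinct. Such triples exist because $r\ge3$. By \eqref{eqPZP},
\[
P_j(P_{j'}-P_{j''})Z=P_jZ(P_{j'}-P_{j''})=0.
\]
Hence $P_jP_{j'}=P_jP_{j''}$, and taking adjoints gives
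$P_{j'}P_j=P_{j''}P_j$. These identities hold for every ordering of the triple,
so
\[
P_jP_{j'}=P_jP_{j''}=P_{j'}P_{j''}=P_{j'}P_j.
\]
Thus the projections $P_j$ commute.

Fix $j\ne j'$. Then $R=P_jP_{j'}=P_{j'}P_j$ is a projection, and $RZ^lR=0$ for
$l\ne0$ by \eqref{eqPZP}. The matrix $E=\frac1r\sum_{l\in\Z_r}Z^l$ is diagonal
with entries $0$ and $1$, and it satisfies
\[
RER=\frac1r\,R.
\]
The entries of $N^2R=M_jM_j^*M_{j'}M_{j'}^*$ are algebraic integers, and so are
those of $N^4RER$. If $R\ne0$, then $N^4/r$ is an eigenvalue of $N^4RER$, hence
an algebraic integer. This contradicts $r\nmid N$.

Therefore $P_jP_{j'}=0$, that is, $M_j^*M_{j'}=0$ whenever $j\ne j'$. Together
with $M_j^*M_j=NI$, this gives $M^*M=NI$.
\end{proof}

If $S$ projects injectively onto $\bar S\subset H$ and $\bar S\oplus C=H$, then
$S\oplus(C\times\Z_r)=H\times\Z_r$. So in the situation of Lemma~\ref{lemremove}
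it suffices to show that the spectral set $\bar S$ tiles $H$.

The next proposition is the main step. The subgroup $T$ of Lemma~\ref{lemT}
always gives disjoint translates of $S$. We show that if these translates do not
fill the group, then a further set of translates can be added.

\begin{prop}\label{propmain}
Let $(S,\La)$ be a spectral pair in $G=\Z_p^2\times L$, where $p\nmid|L|$, and
let $p^a=\gcd(|S|,p^2)$. Let $T$ be a subgroup given by Lemma~\ref{lemT} for
$M=\La$. Then $|S|\le p^a|L|$, and the following hold.
\begin{enumerate}
\item[(a)] If $|S|=p^a|L|$, then $S\oplus(T\times\{0\})=G$.
\item[(b)] If $|S|<p^a|L|$, then there is a nonzero $x\in L$ such that
$\chi_{(t,x)}(\La)\ne0$ for every $t\in T$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqorth}, no nonzero element of $T\times\{0\}$ lies in $S-S$. The
$p^{2-a}$ translates of $S$ by this subgroup are therefore disjoint. This proves
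the inequality and (a).

Exchanging the roles of $S$ and $\La$, we find a subgroup of $\Z_p^2$ of order
$p^{2-a}$ that contains no nonzero difference of two elements of $\La$. Hence the
function $b(w)=|\La\cap(\Z_p^2\times\{w\})|$ satisfies
\begin{equation}\label{eqb}
0\le b(w)\le p^a\qquad(w\in L).
\end{equation}
To prove (b), we assume that
\begin{equation}\label{eqass}
\text{for every nonzero $x\in L$ there is a $t\in T$ with }
\chi_{(t,x)}(\La)=0,
\end{equation}
and we show that $|S|=p^a|L|$.

\medskip\noindent
\underline{{\bf Case 1:} $a=2$}\\
Here $T=\{0\}$, so \eqref{eqass} says that $\widehat b(x)=0$ for every $x\ne0$.
Thus $b$ is constant and $|L|$ divides $|S|$. Since $p^2$ also divides $|S|$ and
$|S|\le p^2|L|$, we get $|S|=p^2|L|$.

\medskip\noindent
\underline{{\bf Case 2:} $a=0$}\\
By Lemma~\ref{lemmodp}, none of the numbers $b(w)$ is divisible by $p$. Then
\eqref{eqb} gives $b(w)=1$ for every $w$, so $|S|=|L|$.

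\medskip\noindent
\underline{{\bf Case 3:} $a=1$}\\
By Lemma~\ref{lemmodp}, every $b(w)$ is divisible by $p$. Then \eqref{eqb} gives
$b(w)\in\{0,p\}$. Write $T=\langle u\rangle$ and define
\[
\beta(w)=\sum_{v:\,(v,w)\in\La}\zeta^{\langle u,v\rangle}\qquad(w\in L).
\]
Then $\widehat\beta(x)=\chi_{(u,x)}(\La)$ and $\widehat b(x)=\chi_{(0,x)}(\La)$.
In particular $\widehat\beta(0)\ne0$, by the choice of $T$.

Let $x\ne0$ and take $t$ from \eqref{eqass}. If $t=0$, then $\widehat b(x)=0$.
If $t\ne0$, then $\widehat\beta(x)=0$ by Lemma~\ref{lemgalois}. So only the term
$x=0$ survives in Parseval's identity:
\[
\sum_{w\in L}\beta(w)b(w)
=\frac1{|L|}\sum_{x\in L}\widehat\beta(x)\overline{\widehat b(x)}
=\frac{|S|}{|L|}\,\widehat\beta(0).
\]
On the other hand, $\beta(w)=0$ whenever $b(w)=0$, and $b(w)=p$ otherwise. Hence
the left-hand side equals $p\sum_w\beta(w)=p\,\widehat\beta(0)$. Dividing by
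$\widehat\beta(0)$ gives $|S|=p|L|$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thm2}.}

Let $\La$ be a spectrum of $S$, and let $G$, $a$ and $T$ be as in
Proposition~\ref{propmain}. By part (a) we may assume $|S|<p^a|L|$. Take $x\ne0$
from part (b) and put
\[
C=T\times\{0,x,2x,\dots,(q-1)x\}.
\]
The order of $x$ is at least $q$, so $|C|=qp^{2-a}$.

Every element of $C-C$ has the form $(t,kx)$ with $t\in T$ and $|k|<q$. If $k=0$,
then $\chi_{(t,kx)}(\La)\ne0$ by the choice of $T$. If $k\ne0$, then $k$ is prime
to $|L|$, and $\chi_{(t,kx)}(\La)\ne0$ by Lemma~\ref{lemgalois} and the choice of
$x$. It follows from \eqref{eqorth} that $(S-S)\cap(C-C)=\{0\}$.

Thus the translates $S+c$ ($c\in C$) are disjoint. By hypothesis, their total
size is
\[
|S|\,|C|\ge\frac{p^a|L|}{q}\cdot qp^{2-a}=|G|.
\]
Hence $S\oplus C=G$.
\qed

\medskip\noindent
{\bf Proof of the spectral-tile direction of Theorem \ref{thm1}.}

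Let $S\subset\Z_p^2\times\Z_n$ be spectral and let $p^a=\gcd(|S|,p^2)$. We use
induction on $n$. If an odd prime divides $n$ but not $|S|$, then $S$ is a tile
by Lemma~\ref{lemremove}, the remark following it, and the induction hypothesis.
So we may assume that every odd prime divisor of $n$ divides $|S|$.

\medskip\noindent
\underline{{\bf Case 1:} $n$ is odd (this includes $n=1$)}\\
Now $p^an$ divides $|S|$. Proposition~\ref{propmain} with $L=\Z_n$ gives
$|S|=p^an$, and $S$ is a tile by part (a).

\medskip\noindent
\underline{{\bf Case 2:} $n$ is even}\\
Now $p^an/2$ divides $|S|$. Hence $S$ is a tile by Theorem~\ref{thm2}, applied
with $L=\Z_n$ and $q=2$.
\qed

\medskip\noindent
{\bf Proof of Corollary \ref{cor1}.}

Let $S$ be a spectral set whose size is divisible by $q$. Every prime divisor of
$n$ is odd, since it exceeds $q$. By Lemma~\ref{lemremove}, which does not change
the size of the set, we may assume that $n$ divides $|S|$. Then $|S|$ is a
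multiple of $\gcd(|S|,p^2)\,qn$. The group $L=Q\times\Z_n$ has order $q^2n$, and
the least prime divisor of this order is $q$. So Theorem~\ref{thm2} applies.
\qed

\end{document}
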